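\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,geometry}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Commutator estimates, one pair of frequencies at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a simple proof of D'Ancona's version of the Kenig--Ponce--Vega
  commutator estimate, in Lebesgue, Hardy and weighted Lebesgue spaces.
  The Cauchy--Schwarz inequality is applied to each pair of dyadic pieces,
  with a splitting of the derivatives that depends on the pair. This reduces
  the estimate to an elementary bound for one band limited function.

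  We quote only the Littlewood--Paley inequality and the basic facts on
  $A_{p}$ weights and the scalar maximal function.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $D^{s}=(-\Delta)^{s/2}$ on $\mathbb{R}^{n}$. The failure of the Leibniz
rule for $D^{s}$ is measured by the \emph{commutator}
\begin{equation*}
  C_{s}(u,v)=D^{s}(uv)-uD^{s}v-vD^{s}u,
  \qquad u,v\in\mathscr{S}(\mathbb{R}^{n}).
\end{equation*}
Following the work of Kato and Ponce \cite{KP}, it was shown by Kenig, Ponce
and Vega \cite{KPV} that the derivatives in $C_{s}(u,v)$ can be shared between
the two factors:
\begin{equation}\label{eq:KPV}
  \|C_{s}(u,v)\|_{L^{r}}
  \lesssim
  \|D^{s_{1}}u\|_{L^{p_{1}}}\|D^{s_{2}}v\|_{L^{p_{2}}},
  \qquad
  s=s_{1}+s_{2},
  \qquad
  \frac1r=\frac1{p_{1}}+\frac1{p_{2}},
\end{equation}
for $s,s_{j}\in(0,1)$ and $r,p_{j}\in(1,\infty)$. Li \cite{Li} used
paraproducts to treat higher orders and the exponents $p_{j}>1$,
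$r>n/(n+s)$. Approaches through extensions to the upper half space can be
found in \cite{LS,CG}, and weighted product estimates in \cite{CN,NT}.

D'Ancona \cite{DA} obtained a version of \eqref{eq:KPV} which allows
Muckenhoupt weights and, on the line, exponents $p_{j}\le1$. He writes $C_{s}$
as an integral of a product of differences and deduces, by Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
  |C_{s}(u,v)|\lesssim\mathcal{D}_{s_{1}}[u]\,\mathcal{D}_{s_{2}}[v],
  \qquad
  \mathcal{D}_{\sigma}[u](x)=
  \Bigl(\int\frac{|u(x+y)-u(x)|^{2}}{|y|^{n+2\sigma}}\,dy\Bigr)^{\frac12}.
\end{equation}
Two substantial steps remain after this. The first is Stein's bound
\cite{St61} of $\mathcal{D}_{\sigma}[u]$ by the square function
$g^{*}_{\lambda}(D^{\sigma}u)$, which is proved in the appendix of \cite{DA}
by means of harmonic extensions. The second is the unweighted and weighted
theory of $g^{*}_{\lambda}$, which is quoted there from \cite{AS,MW} and other
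sources. One could also estimate $\mathcal{D}_{\sigma}[u]$ as in the
characterization of Triebel--Lizorkin spaces by differences
(\cite[\S2.5.10]{Tr}, \cite{Wa}), whose proof uses Peetre's maximal functions
and the Fefferman--Stein inequality.

In this note we keep \eqref{eq:CS} and replace what follows it by a short
direct argument. We recover the whole of the main theorem of \cite{DA}:

\begin{theorem}[\cite{DA}]\label{the:main}
  Let $n\ge1$, $s_{1},s_{2}\in(0,1)$, $s=s_{1}+s_{2}$, and
  \begin{equation*}
    b_{j}:=\frac{2n}{n+2s_{j}}<p_{j}<\infty,
    \qquad
    \frac1r=\frac1{p_{1}}+\frac1{p_{2}}.
  \end{equation*}
  Then \eqref{eq:KPV} holds for all $u,v\in\mathscr{S}(\mathbb{R}^{n})$, with
  the Hardy space $H^{p_{j}}$ in place of $L^{p_{j}}$ whenever $p_{j}\le1$.

  If $p_{1},p_{2}>1$ and $w_{j}\in A_{q_{j}}$, where
  $q_{j}=\min\{p_{j},p_{j}/b_{j}\}$, then also
  \begin{equation}\label{eq:weighted}
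    \|C_{s}(u,v)\|_{L^{r}(w_{1}^{r/p_{1}}w_{2}^{r/p_{2}})}
    \lesssim
    \|D^{s_{1}}u\|_{L^{p_{1}}(w_{1})}
    \|D^{s_{2}}v\|_{L^{p_{2}}(w_{2})}.
  \end{equation}
\end{theorem}

Some comments are in order.

\begin{itemize}
  \item For $n\ge2$ we have $b_{j}>1$, so $p_{j}>1$ is automatic and
  $q_{j}=p_{j}(\frac12+\frac{s_{j}}{n})$. For $n=1$ we have
  $q_{j}=\min\{p_{j},p_{j}(\frac12+s_{j})\}$. These are exactly the
  conditions of \cite{DA}.

  \item The results used without proof are the textbook facts collected in
  Theorem \ref{the:classical}. None of them involves fractional derivatives
  or the threshold $b_{j}$. We need no $g^{*}_{\lambda}$ function, harmonic
  extension, paraproduct or vector valued maximal theorem.

  \item The threshold enters in a transparent way: the function
  $(1+|y|)^{-n/2-s_{j}}$ belongs to $L^{a}(\mathbb{R}^{n})$ if and only if
  $a>b_{j}$.

  \item With H\"older's inequality in place of Cauchy--Schwarz, the same proof
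  reaches further indices, see Remark \ref{rem:holder}. On the other hand, we
  do not track the dependence of the constant on the weights, which is
  discussed in a remark in \cite{DA}.
\end{itemize}

The idea is to decompose $u=\sum u_{k}$ and $v=\sum v_{l}$ dyadically
\emph{before} using \eqref{eq:CS}. The left side of \eqref{eq:CS} depends only
on the sum $s_{1}+s_{2}$. Hence for each pair $(k,l)$ we may move $\epsilon$
derivatives from the higher frequency to the lower one:
\begin{equation*}
  |C_{s}(u_{k},v_{l})|
  \lesssim
  \mathcal{D}_{s_{1}\pm\epsilon}[u_{k}]\,
  \mathcal{D}_{s_{2}\mp\epsilon}[v_{l}].
\end{equation*}
This gains a factor $2^{-\epsilon|k-l|}$, so all pairs are summed at once. It
only remains to estimate $\mathcal{D}_{\sigma}[h]$ for one function $h$ with
spectrum in a ball, and by scaling the ball can be fixed.

\begin{remark}\label{rem:credit}
  The simplification lies in this arrangement; the separate devices are
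  classical. Lemma \ref{lem:repr} and \eqref{eq:CS} are the starting point of
  \cite{DA}. Lemma \ref{lem:band} is a one frequency form of the estimates for
  differences in \cite{St61,Tr}, and its last step is the absorption argument
  behind the inequalities of Plancherel--P\'olya, Nikol'skii and Peetre
  (\cite{Pe}, \cite[Chapter~1]{Tr}). Perturbing a smoothness index by
  $\pm\epsilon$ is familiar from real interpolation. Lemma \ref{lem:stein} is a
  version of an inequality of Stein \cite{St70}, and a special case of the
  weighted Fefferman--Stein inequality \cite{FS,AJ}.
\end{remark}

\section{The proofs}\label{sec:proofs}

Throughout, $u,v\in\mathscr{S}(\mathbb{R}^{n})$, and implicit constants do not
depend on the functions being estimated, on the point $x$, or on the dyadic
indices $k,l\in\mathbb{Z}$. By Fourier inversion,
\begin{equation}\label{eq:symbol}
  C_{s}(u,v)(x)=(2\pi)^{-2n}\iint
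  \bigl(|\xi+\eta|^{s}-|\xi|^{s}-|\eta|^{s}\bigr)
  e^{ix\cdot(\xi+\eta)}\widehat u(\xi)\widehat v(\eta)\,d\xi\,d\eta.
\end{equation}

\begin{lemma}\label{lem:repr}
  For $0<s<2$ there is $c=c(n,s)>0$ such that
  \begin{equation*}
    -c\,C_{s}(u,v)(x)=
    \int\frac{[u(x+y)-u(x)][v(x+y)-v(x)]}{|y|^{n+s}}\,dy.
  \end{equation*}
  In particular, by Cauchy--Schwarz, \eqref{eq:CS} holds for every splitting
  $s=s_{1}+s_{2}$ with $s_{j}\in(0,1)$.
\end{lemma}

\begin{proof}
  Rotation and scaling give
  $\int(1-\cos(y\cdot\xi))|y|^{-n-s}dy=c|\xi|^{s}$ with $0<c<\infty$.
  The function $E(y)=(e^{iy\cdot\xi}-1)(e^{iy\cdot\eta}-1)$ is bounded by
  $\min\{4,|y|^{2}|\xi||\eta|\}$, its imaginary part is odd, and its real part
  is $1-\cos(y\cdot\xi)-\cos(y\cdot\eta)+\cos(y\cdot(\xi+\eta))$. Therefore
  \begin{equation*}
    \int E(y)|y|^{-n-s}\,dy=c\,(|\xi|^{s}+|\eta|^{s}-|\xi+\eta|^{s}).
  \end{equation*}
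  Insert this in \eqref{eq:symbol} and apply Fubini's theorem.
\end{proof}

Given $\epsilon>0$, we shall average with the integrable kernels
\begin{equation*}
  K_{k}(y)=2^{kn}(1+2^{k}|y|)^{-n-\epsilon},
  \qquad k\in\mathbb{Z}.
\end{equation*}
The main estimate concerns a single band limited function.

\begin{lemma}\label{lem:band}
  Let $0<\sigma<1$, $0<a<2$ and $a(\frac n2+\sigma)\ge n+\epsilon$. If
  $h\in\mathscr{S}(\mathbb{R}^{n})$ and $\widehat h$ is supported in
  $|\xi|\le2^{k+1}$, then
  \begin{equation*}
    \mathcal{D}_{\sigma}[h](x)
    \lesssim
    2^{k\sigma}\bigl(K_{k}*|h|^{a}(x)\bigr)^{1/a}.
  \end{equation*}
\end{lemma}

\begin{proof}
  After a translation and a dilation, $x=0$ and $k=0$. Put
  \begin{equation*}
    \omega(y)=(1+|y|)^{-\frac n2-\sigma},
    \qquad
    N=\|\omega h\|_{L^{2}}<\infty.
  \end{equation*}
  Fix $\Phi\in\mathscr{S}$ with $\widehat\Phi=1$ on $|\xi|\le2$, so that
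  $h=\Phi*h$ and $\nabla h=\nabla\Phi*h$. Since
  $\omega(y)\le\omega(z)/\omega(y-z)$, Cauchy--Schwarz gives for all $y$
  \begin{equation}\label{eq:sup}
    \omega(y)\bigl(|h(y)|+|\nabla h(y)|\bigr)
    \le
    \int\frac{|\Phi|+|\nabla\Phi|}{\omega}(y-z)\;\omega(z)|h(z)|\,dz
    \lesssim N.
  \end{equation}
  Thus $|h(0)|\lesssim N$, and $|h(y)-h(0)|\lesssim N|y|$ for $|y|\le1$.
  As $0<\sigma<1$, we get
  \begin{equation*}
    \mathcal{D}_{\sigma}[h](0)^{2}
    \lesssim
    N^{2}\int_{|y|\le1}|y|^{2-n-2\sigma}\,dy
    +\int_{|y|>1}\bigl(|h|^{2}+N^{2}\bigr)\omega^{2}\,dy
    \lesssim N^{2}.
  \end{equation*}
  Finally, $\omega^{a}\le K_{0}$ by assumption, so \eqref{eq:sup} also gives
  \begin{equation*}
    N^{2}
    \le\|\omega h\|_{L^{\infty}}^{2-a}\int\omega^{a}|h|^{a}\,dy
    \lesssim N^{2-a}\int K_{0}|h|^{a}\,dy,
  \end{equation*}
  that is, $N^{a}\lesssim K_{0}*|h|^{a}(0)$.
\end{proof}

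Fix a smooth $\varphi\ge0$, supported in $[\frac12,2]$, with
$\sum_{k}\varphi(2^{-k}\lambda)=1$ for $\lambda>0$. Let
$u_{k}=\varphi(2^{-k}D)u$ be the function with Fourier transform
$\varphi(2^{-k}|\xi|)\widehat u(\xi)$, and define $v_{l}$ in the same way.

\begin{proposition}[Pointwise estimate]\label{pro:pointwise}
  Let $s,s_{j},b_{j}$ be as in Theorem \ref{the:main} and let
  $b_{j}<a_{j}<2$. If $\epsilon>0$ is small enough, then at every point
  \begin{equation*}
    |C_{s}(u,v)|\lesssim\|U_{k}\|_{\ell^{2}_{k}}\|V_{l}\|_{\ell^{2}_{l}},
  \end{equation*}
  where
  \begin{equation*}
    U_{k}=\bigl(K_{k}*|2^{ks_{1}}u_{k}|^{a_{1}}\bigr)^{1/a_{1}},
    \qquad
    V_{l}=\bigl(K_{l}*|2^{ls_{2}}v_{l}|^{a_{2}}\bigr)^{1/a_{2}}.
  \end{equation*}
\end{proposition}

\begin{proof}
  The condition $a_{j}>b_{j}$ says that $a_{j}(\frac n2+s_{j})>n$. Take
  $\epsilon$ so small that $s_{j}\pm\epsilon\in(0,1)$ and
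  $a_{j}(\frac n2+s_{j}-\epsilon)\ge n+\epsilon$ for $j=1,2$.
  For $\tau=\pm\epsilon$, Lemmas \ref{lem:repr} and \ref{lem:band} give
  \begin{equation*}
    |C_{s}(u_{k},v_{l})|
    \lesssim
    \mathcal{D}_{s_{1}+\tau}[u_{k}]\,\mathcal{D}_{s_{2}-\tau}[v_{l}]
    \lesssim
    2^{(k-l)\tau}U_{k}V_{l}.
  \end{equation*}
  For each pair $(k,l)$ choose the sign so that $(k-l)\tau=-\epsilon|k-l|$.
  By dominated convergence in \eqref{eq:symbol} we have
  $C_{s}(u,v)=\sum_{k,l}C_{s}(u_{k},v_{l})$, hence
  \begin{equation*}
    |C_{s}(u,v)|
    \lesssim
    \sum_{m\in\mathbb{Z}}2^{-\epsilon|m|}\sum_{k}U_{k}V_{k-m}
    \lesssim
    \|U_{k}\|_{\ell^{2}_{k}}\|V_{l}\|_{\ell^{2}_{l}}.
    \qedhere
  \end{equation*}
\end{proof}

To pass to norms we use the following standard facts, in which $M$ is the
Hardy--Littlewood maximal operator and $t'=t/(t-1)$. For (i) see \cite{Mu} and
\cite[Chapter~7]{Du}. For (ii) see \cite{Ku} or \cite[\S2]{CN} in the weighted
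case, and \cite[\S5.2]{Tr} or \cite{FJ} in the Hardy case.

\begin{theorem}\label{the:classical}
  \leavevmode
  \begin{enumerate}[label=(\roman*)]
    \item Let $1<t<\infty$ and $w\in A_{t}$. Then $M$ is bounded on $L^{t}(w)$
    and on $L^{t'}(w^{1-t'})$. Moreover there is $t_{0}\in(1,t)$ such that
    $w\in A_{q}$ for all $q\ge t_{0}$.

    \item Let $\psi\in C^{\infty}_{c}(0,\infty)$ and
    $S_{\psi}f=\|\psi(2^{-k}D)f\|_{\ell^{2}_{k}}$. Then
    $\|S_{\psi}f\|_{L^{p}(w)}\lesssim\|f\|_{L^{p}(w)}$ for $1<p<\infty$,
    $w\in A_{p}$, and $\|S_{\psi}f\|_{L^{p}}\lesssim\|f\|_{H^{p}}$ for
    $0<p\le1$.
  \end{enumerate}
\end{theorem}

The averages are removed by the next lemma. It is known (see Remark
\ref{rem:credit}), and the Appendix derives it from (i) in a few lines.

\begin{lemma}\label{lem:stein}
  If $1<t,\rho<\infty$, $w\in A_{t}$ and $h_{k}\ge0$, then
  \begin{equation*}
    \bigl\|\|K_{k}*h_{k}\|_{\ell^{\rho}_{k}}\bigr\|_{L^{t}(w)}
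    \lesssim
    \bigl\|\|h_{k}\|_{\ell^{\rho}_{k}}\bigr\|_{L^{t}(w)}.
  \end{equation*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{the:main}]
  We treat both statements together, setting $w_{1}=w_{2}=1$ for the first
  one. In either case $p_{j}/b_{j}>1$ and $w_{j}\in A_{p_{j}/b_{j}}$, and also
  $w_{j}\in A_{p_{j}}$ if $p_{j}>1$. By Theorem \ref{the:classical}~(i) we can
  choose $a_{j}$, slightly larger than $b_{j}$, with
  \begin{equation*}
    b_{j}<a_{j}<\min\{2,p_{j}\},
    \qquad
    w_{j}\in A_{p_{j}/a_{j}}.
  \end{equation*}
  Proposition \ref{pro:pointwise} and H\"older's inequality give
  \begin{equation*}
    \|C_{s}(u,v)\|_{L^{r}(w_{1}^{r/p_{1}}w_{2}^{r/p_{2}})}
    \lesssim
    \bigl\|\|U_{k}\|_{\ell^{2}_{k}}\bigr\|_{L^{p_{1}}(w_{1})}
    \bigl\|\|V_{l}\|_{\ell^{2}_{l}}\bigr\|_{L^{p_{2}}(w_{2})}.
  \end{equation*}
  Apply Lemma \ref{lem:stein} with $h_{k}=|2^{ks_{1}}u_{k}|^{a_{1}}$,
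  $t=p_{1}/a_{1}$, $\rho=2/a_{1}$, and take the power $1/a_{1}$. Since
  $2^{ks_{1}}u_{k}=\psi(2^{-k}D)D^{s_{1}}u$ with
  $\psi(\lambda)=\lambda^{-s_{1}}\varphi(\lambda)$, the result is
  \begin{equation*}
    \bigl\|\|U_{k}\|_{\ell^{2}_{k}}\bigr\|_{L^{p_{1}}(w_{1})}
    \lesssim
    \bigl\|\|2^{ks_{1}}u_{k}\|_{\ell^{2}_{k}}\bigr\|_{L^{p_{1}}(w_{1})}
    =
    \|S_{\psi}D^{s_{1}}u\|_{L^{p_{1}}(w_{1})}.
  \end{equation*}
  By Theorem \ref{the:classical}~(ii), this is at most a constant times
  $\|D^{s_{1}}u\|_{L^{p_{1}}(w_{1})}$ if $p_{1}>1$, or
  $\|D^{s_{1}}u\|_{H^{p_{1}}}$ if $p_{1}\le1$ (in which case $w_{1}=1$).
  The factor containing $v$ is estimated in the same way.
\end{proof}

\begin{remark}\label{rem:holder}
  Let $\theta_{1},\theta_{2}\in(0,1)$ satisfy $\theta_{1}+\theta_{2}=1$ and
  $\theta_{j}+s_{j}/n>1/2$. In Lemma \ref{lem:repr} we may use H\"older's
  inequality with exponents $1/\theta_{j}$, which replaces
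  $\mathcal{D}_{\sigma}[h](x)$ by the $L^{1/\theta}_{y}$ norm of
  $|y|^{-n\theta-\sigma}(h(x+y)-h(x))$, with $\theta=\theta_{j}$.
  The proof of Lemma \ref{lem:band} applies to this quantity with
  $\omega=(1+|y|)^{-n\theta-\sigma}$ and $N=\|\omega h\|_{L^{1/\theta}}$,
  provided $a<1/\theta$ and $a(n\theta+\sigma)\ge n+\epsilon$. Taking again
  $a_{j}$ slightly larger than $b_{j}$, we find that Theorem \ref{the:main}
  remains true with
  \begin{equation*}
    b_{j}=\frac{n}{n\theta_{j}+s_{j}}.
  \end{equation*}
  For $1<p_{1},p_{2}\le2$, a suitable choice of $\theta_{j}$ then gives every
  $r>n/(n+s)$; without weights this range is contained in \cite{Li}. It cannot
  be enlarged: if $u\in C^{\infty}_{c}$ is real and nonzero, Lemma
  \ref{lem:repr} shows that $|C_{s}(u,u)(x)|\simeq|x|^{-n-s}$ for large $|x|$.
\end{remark}

\appendix
\section{Proof of Lemma \ref{lem:stein}}\label{sec:appendix}

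Let $H=\|h_{k}\|_{\ell^{\rho}_{k}}$, which we may assume to be in $L^{t}(w)$.
By duality it suffices to bound $\sum_{k}\int(K_{k}*h_{k})g_{k}\,dx$ for
$g_{k}\ge0$ such that $G=\|g_{k}\|_{\ell^{\rho'}_{k}}$ has norm at most $1$ in
$L^{t'}(w^{1-t'})$. Write $h_{k}=\alpha_{k}H$ and $g_{k}=\beta_{k}G$, where
$\alpha_{k},\beta_{k}\ge0$, $\sum\alpha_{k}^{\rho}\le1$ and
$\sum\beta_{k}^{\rho'}\le1$. Since
$\alpha_{k}(y)\beta_{k}(x)\le\alpha_{k}(y)^{\rho}+\beta_{k}(x)^{\rho'}$ and
$K_{k}$ is even,
\begin{equation*}
  \iint K_{k}(x-y)h_{k}(y)g_{k}(x)\,dy\,dx
  \le
  \int\alpha_{k}^{\rho}H\,(K_{k}*G)\,dy
  +\int\beta_{k}^{\rho'}G\,(K_{k}*H)\,dx.
\end{equation*}
The $K_{k}$ are dilates of a radially decreasing integrable function, so
$K_{k}*G\lesssim MG$ and $K_{k}*H\lesssim MH$ uniformly in $k$. We sum in $k$,
then use H\"older's inequality and Theorem \ref{the:classical}~(i):
\begin{equation*}
  \sum_{k}\int(K_{k}*h_{k})g_{k}\,dx
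  \lesssim
  \int(H\,MG+G\,MH)\,dx
  \lesssim
  \|H\|_{L^{t}(w)}.
\end{equation*}
This proves the lemma.\qed

\end{document}
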